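\documentclass[prl,amsmath,amssymb,twocolumn]{revtex4-1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Optimal power and efficiency with vanishing fluctuations:\\
What interactions allow in steady-state heat engines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quality factor $\Q$ weighs the power and efficiency of a steady-state
heat engine against its power fluctuations. Benenti, Casati, and Wang found
that interacting dynamical systems can reach $\Q=1/2$ in the Carnot limit,
and asked whether they can go further. We show that $1/2$ is the exact
Carnot-limit bound of scattering theory, whereas interactions remove the
bound altogether. For classical ideal-gas reservoirs, we determine the
largest power that any volume-preserving dynamics can deliver at a given
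efficiency, and we construct autonomous, time-reversal invariant engines
that approach it with vanishing fluctuations. We also show that $\Q$ diverges
in the Carnot limit for two solvable models with two-body repulsion, one
classical and one quantum.
\end{abstract}

\maketitle

\emph{Introduction.-}
An engine working between temperatures $T_L>T_R$ is judged by its power $P$,
by the distance of its efficiency $\eta$ from $\eta_C=1-T_R/T_L$, and by
the long-time variance per unit time $\Delta_P$ of the delivered work. In
units $k_B=e=h=1$, these combine into
\be
\Q=\frac{\eta}{\eta_C-\eta}\,\frac{T_R P}{\Delta_P}.
\ee
The inequality $\Q\le1/2$ holds for Markov jump and overdamped
dynamics~\cite{PS}, and in linear response with time-reversal
symmetry~\cite{MBG}.

Benenti, Casati, and Wang~\cite{BCW} studied $\Q$ for dynamical systems
placed between two particle reservoirs. In scattering theory, the
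transmission that maximizes the efficiency at given
power~\cite{Whitney,Luo} gives $\Q\to3/8$ as $\eta\to\eta_C$. For a
momentum-conserving gas, their simulations and a linear-response argument
give $\Q\to1/2$. They left open whether an interacting model, classical or
quantum, can exceed $1/2$ in this limit.

More is now known about noninteracting conductors. Classical carriers obey
$\Q\le1/2$~\cite{BHS}, while fermions need
not~\cite{Ptaszynski,Timpanaro,BS}. The violation can be arbitrarily large
for a dissipative fermionic conductor~\cite{Timpanaro,BS,Yao}, but for a
heat engine Sobrino, Fazio, and Acciai proved the sharp bounds
$\Q\le0.536\ldots$ and $\Delta_P>P\Delta\mu/2$, with $\Delta\mu$ the
voltage~\cite{SFA}. Outside scattering theory, the trade-off can be evaded
with the help of a clock, which may be an external drive~\cite{HR} or an
underdamped pendulum~\cite{Pietzonka}. Cital and Holubec used the latter to
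build autonomous stochastic engines with very large $\Q$, also at high
efficiency~\cite{CH}. To our knowledge, these works do not cover
deterministic two-terminal conductors, nor do they say how much of the
power allowed by the reservoirs must be given up to suppress fluctuations.

Our main result is that, classically, none has to be given up. We first show
that in scattering theory the excess of $\Q$ over $1/2$ is at most
quadratic in $\eta_C-\eta$, whatever the voltage. We then answer the
question of Ref.~\cite{BCW} with a Hamiltonian model for which
$\Q\to\infty$ as $\eta\to\eta_C$. Next we find the optimal power-efficiency
curve of all classical dynamical engines, and prove that every point of it
is approached with $\Delta_P\to0$. We close with a quantum example. The
longer derivations are in the Supplemental Material.

\emph{Scattering theory near the Carnot limit.-}
Let $J$ and $J_E$ be the particle and energy currents from left to right,
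$S$ the long-time variance of the transferred charge per unit time, and
$\Delta\mu=\mu_R-\mu_L>0$. Then $P=J\Delta\mu$, $\eta=P/(J_E-\mu_LJ)$, and
$\Delta_P=S(\Delta\mu)^2$. In terms of the entropy production rate $\sigma$,
\be
\Q=\frac{J^2}{\sigma S},\qquad
\sigma=\frac{P}{T_R}\,\frac{\eta_C-\eta}{\eta}.
\label{eq:Q}
\ee
For noninteracting fermions, with any number of channels and any
transmission such that $P>0$, we prove in Sec.~A that
\be
\Q\le\frac{5}{10-\theta^2},\qquad
\theta=\frac{\eta_C-\eta}{2-\eta_C-\eta}.
\label{eq:scatt}
\ee
The right-hand side is $1/2+0.05\,\theta^2+\mathcal O(\theta^4)$. The order
of the correction is optimal, since a suitably placed narrow filter gives
$\Q\approx1/2+0.03\,\theta^2$.

The Carnot-limit bound of scattering theory is therefore exactly $1/2$; the
value $3/8$ is specific to the power-optimal transmission. The bounds of
Refs.~\cite{BS,SFA} also tend to $1/2$ when the entropy produced per carrier,
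$\sigma/J$, vanishes. However, one can approach $\eta_C$ at large $\sigma/J$
by raising the voltage. Equation~(\ref{eq:scatt}) shows that this gains
nothing without interactions.

\emph{A blockaded channel.-}
As in Refs.~\cite{BCW,reservoir}, our classical reservoirs are
one-dimensional ideal gases, here with a single species. Reservoir
$\alpha=L,R$ absorbs all particles that reach it. It injects particles of
energy $\epsilon>0$ as a Poisson process with intensity
$\rho_\alpha(\epsilon)=e^{-(\epsilon-\mu_\alpha)/T_\alpha}$ and total rate
$\gamma_\alpha=T_\alpha e^{\mu_\alpha/T_\alpha}$.

Between them we place a channel of length $L$, initially empty, with
Hamiltonian
\be
H=\sum_i\Big[\frac{p_i^2}{2m}+V(x_i)\Big]+\frac U2N(N-1),
\label{eq:H}
\ee
where $N$ is the number of particles inside and $U\to\infty$. The potential
$V$ vanishes except for two barriers of height $B$ and negligible width at
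the ends. A particle enters if $\epsilon>B$ and the channel is empty, and
then crosses it freely. Otherwise it is reflected elastically.

The motion splits into independent cycles, each ending when the channel
empties. Let $t$ be the duration of a cycle, $Y$ the charge transferred, and
$\Sigma$ the entropy given to the reservoirs. When second moments are
finite, the renewal-reward theorem~\cite{Smith} gives
\be
J=\frac{\av Y}{\av t},\quad \sigma=\frac{\av\Sigma}{\av t},\quad
S=\frac{\av{(Y-Jt)^2}}{\av t}.
\label{eq:renewal}
\ee
Set $\mu_L=0$. Particles above the barriers arrive at rates
$\nu_\alpha=\gamma_\alpha e^{-B/T_\alpha}$, so $Y=\pm1$ with probabilities
$p_{L,R}=1/(1+e^{\mp A})$, where
\be
A=\ln\frac{\nu_L}{\nu_R}
=\ln\frac{T_L}{T_R}+\frac{\eta_CB-\Delta\mu}{T_R}.
\ee
For a particle from reservoir $\alpha$, $\epsilon-B$ is exponential with
mean $T_\alpha$. Moreover, $\Sigma=Y(\eta_C\epsilon-\Delta\mu)/T_R$ and
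$t=t_0+L\sqrt{m/2\epsilon}$, with $t_0$ an independent exponential time of
rate $\nu_L+\nu_R$. This solves the model for all parameters.

Fix the temperatures, take $L\to\infty$, and then let $B\to\infty$ with any
voltage $\Delta\mu>0$ for which $A\ge3\ln(B/T_L)$. We obtain (Sec.~B)
\be
\eta_C-\eta\simeq\frac{T_RA}{B},\qquad
\Q\simeq\frac{4B^2}{T_L^2A},
\label{eq:blockade}
\ee
where $\simeq$ means that the ratio tends to one. With $\Delta\mu=\eta_0B$
and $0<\eta_0<\eta_C$, the efficiency tends to $\eta_0$ while $\Q$ grows
linearly in $B$. With $A=3\ln(B/T_L)$ we have instead
\be
\eta\to\eta_C,\qquad
\Q\simeq\frac{4A\,(T_R/T_L)^2}{(\eta_C-\eta)^2}\to\infty .
\ee

The blockade leaves the efficiency of the double barrier unchanged. Its
effect is to space the transfers by a nearly constant flight time. The
charge then performs a discrete-time random walk, a process known to escape
the continuous-time uncertainty relation~\cite{discrete}. Here the time step
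is generated by the carriers themselves.

\emph{Beyond linear response.-}
The decomposition into cycles also shows what replaces $\Q\le1/2$. Consider
any volume-preserving, time-reversal invariant dynamics whose only degrees
of freedom are the particles it contains. Suppose that it empties
repeatedly, and that the duration of a cycle and the number of particles
exchanged in it have finite second moments. Then (Sec.~C)
\be
\Q\le\frac{\av{e^\Sigma}-1}{4\av\Sigma}.
\label{eq:cycle}
\ee
The proof applies the Chapman-Robbins inequality, used for uncertainty
relations in Ref.~\cite{HV}, to a single cycle; see Ref.~\cite{semi} for
other bounds on renewal processes.

If $|\Sigma|\le A$, Eq.~(\ref{eq:cycle}) gives $\Q\le\sinh A/(2A)$, which
tends to $1/2$ as $A\to0$. This is sharp for every $A$. Indeed, replace the
barriers in Eq.~(\ref{eq:H}) by filters centered at an energy $\epsilon$,
let $L\to\infty$, and then shrink the filters. We get $\Sigma=AY$ with
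$A=\ln[\rho_L(\epsilon)/\rho_R(\epsilon)]$, $\av Y=\tanh(A/2)$, and
$t/\av t=1$. Hence
\be
\Q=\frac{\sinh A}{2A},\qquad
\eta_C-\eta=\frac{T_RA}{\epsilon-\mu_L}.
\ee

A large $\Q$ thus requires cycles that produce much entropy. In the
blockaded channel one carrier must produce it all, so that high efficiency
needs a large voltage and the power is small. We now share this entropy
among many carriers.

\emph{Optimal power with vanishing fluctuations.-}
We keep both reservoirs fixed. By a \emph{dynamical engine} we mean a system
between them whose evolution is autonomous, deterministic, and invertible,
and conserves particle number, energy, and phase-space volume. We assume
that its grand partition function is finite at some temperature and chemical
potential, that its initial state has finite entropy and is independent of
later injections, and that its mean energy and particle number grow
sublinearly in time.

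A stream with particle flux $j$ and energy flux $w$ carries an entropy flux
of at most
\be
s(j,w)=j\left(2+\ln\frac{w}{j^2}\right),
\ee
with equality for a thermal stream. The engine cannot destroy entropy. In
the spirit of Pendry's single-channel bounds~\cite{Pendry}, this gives
(Sec.~D)
\begin{align}
G(J,J_E)\equiv{}&s(\gamma_L-J,\gamma_LT_L-J_E)-s(\gamma_L,\gamma_LT_L)
\nonumber\\
&+s(\gamma_R+J,\gamma_RT_R+J_E)\nonumber\\
&-s(\gamma_R,\gamma_RT_R)\ \ge\ 0 .
\label{eq:G}
\end{align}
At a given efficiency $0<\eta<\eta_C$ we have $J_E=(\mu_L+\Delta\mu/\eta)J$.
Along this ray $G$ is strictly concave, vanishes at $J=0$, and has initial
slope $\sigma/J>0$. Therefore Eq.~(\ref{eq:G}) says that $P\le P_*(\eta)$,
where
\be
P_*(\eta)=\Delta\mu\,\sup\{J:\,G(J,(\mu_L+\Delta\mu/\eta)J)\ge0\},
\ee
and $G>0$ whenever $0<P<P_*(\eta)$. Close to the Carnot efficiency,
\be
P_*\simeq\frac{2(\Delta\mu)^2}{T_R\mathcal R}\Big(1-\frac{\eta}{\eta_C}\Big),
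\quad
\mathcal R=\sum_\alpha\frac{1+(\epsilon_0/T_\alpha-1)^2}{\gamma_\alpha},
\label{eq:Pstar}
\ee
with $\epsilon_0=\mu_L+\Delta\mu/\eta_C$. For comparison, scattering theory
only allows $P=\mathcal O[(\eta_C-\eta)^2]$~\cite{Luo}.

Our main result is the converse. \emph{For every $0<\eta<\eta_C$ and
$0<P<P_*(\eta)$ there are time-reversal invariant dynamical engines, labeled
by a time $\tau$, whose power and efficiency tend to $P$ and $\eta$ as
$\tau\to\infty$, while}
\be
\Delta_P\simeq\frac{P^2}{\gamma_c^2\,\tau}\to0,\qquad
\Q\simeq\frac{\gamma_c^2\,\tau}{\sigma}\to\infty,
\label{eq:main}
\ee
\emph{with a rate $\gamma_c>0$ independent of $\tau$.}
Thus $P_*$ is the exact optimal power, and no positive upper limit imposed
on $\Delta_P$ lowers it. Taking a diagonal sequence, we can have
simultaneously
\be
\eta\to\eta_C,\qquad P/P_*(\eta)\to1,\qquad \Q\to\infty .
\ee

The engines are built as follows. Each reservoir feeds a dead end with a
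half-parabolic potential, which returns every particle after the same time
$\tau$, half a period of oscillation. Call a particle slow if its energy is
below a small threshold $b$, and fast otherwise. The right well admits only
one slow particle at a time and reflects the others, as in the blockaded
channel. Slow particles reach it at rate $\gamma_c=\gamma_R(1-e^{-b/T_R})$.
When the admitted one is at its turning point, the fast particles of both
wells undergo an instantaneous many-body collision.

The collision exchanges the typical configurations with others in which
exactly $\lfloor J\tau\rfloor$ particles, and an energy close to $J_E\tau$,
have moved from left to right. The condition $G>0$ guarantees enough
phase-space volume for this. Matching typical sets is a standard tool in the
resource theory of thermodynamics~\cite{Brandao}; here it is done by an
autonomous reversible dynamics. Nearly every collision transfers the same
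charge, and the time between collisions has mean $\tau+1/\gamma_c$ and
standard deviation $1/\gamma_c$. This leads to Eq.~(\ref{eq:main}), as we
prove in Sec.~E. The clock particles return to their reservoir with
unchanged energy, so the clock consumes neither heat nor work.

\emph{A quantum example.-}
Consider a chain of $K$ quantum dots of energy $\epsilon$, each with $g$
degenerate flavors. The nearest-neighbor hopping is real and flavor
independent, and an infinite on-site repulsion forbids multiple occupancy.
We use the local Lindblad equation, appropriate when hoppings and contact
rates are small compared with the temperatures. Reservoir $\alpha$ fills
each flavor of its end dot at rate $\Gamma_\alpha f_\alpha$ and empties it
at rate $\Gamma_\alpha(1-f_\alpha)$, where $f_\alpha=1/(1+e^{x_\alpha})$ and
$x_\alpha=(\epsilon-\mu_\alpha)/T_\alpha$.

The particles cannot pass each other, so charge and flavor
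separate~\cite{Ogata}. The charge statistics is exactly that of free
spinless fermions whose filling rates are multiplied by $g$ (Sec.~F). This
shifts $x_\alpha$ by the flavor entropy $\ln g$, as in the Heikes formula
for the thermopower~\cite{Chaikin}. Choose $x_{L,R}=\ln g\mp a$ and
$\Gamma_\alpha=\Gamma/[1+(g-1)f_\alpha]$. The first site of the free chain is
then filled at rate $\Gamma/(1+e^{-a})$ and emptied at rate
$\Gamma/(1+e^{a})$, and the two rates are exchanged at the last site.

For this free chain, Yao~\cite{Yao} proved that for every $K\ge3$ the
hoppings and $\Gamma$ can be chosen, with arbitrary overall scale, so that
$2aS/J<33\ln K/K^2$ at $a=2\ln K$. In our model $\sigma=(x_R-x_L)J=2aJ$ and
$\eta=1-T_Rx_R/(T_Lx_L)$, so
\be
\Q>\frac{K^2}{33\ln K},\qquad
\eta_C-\eta=\frac{T_R}{T_L}\,\frac{4\ln K}{\ln g-2\ln K}.
\ee
The free chain ($g=1$) only dissipates at this operating point. With
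repulsion and large $g$ it is an engine, and $g=2^K$ gives $\eta\to\eta_C$
and $\Q\to\infty$ as $K\to\infty$, in contrast with Eq.~(\ref{eq:scatt}).

\emph{Discussion and conclusions.-}
In the Carnot limit the supremum of $\Q$ is $1/2$ without interactions and
infinite with them. For classical dynamical engines, Liouville's theorem
fixes the optimal power $P_*(\eta)$, and fluctuations impose no further
restriction. Suppressing them costs size, since our engines store a number
of particles proportional to $\tau$. There is no conflict with linear
response~\cite{MBG}, in which the biases vanish for a fixed device. We
instead enlarge the device at fixed biases.

The scope of the three constructions differs. The engines that approach
$P_*$ use a nonlocal collision rule, which we have not derived from a pair
potential. The blockaded channel and the quantum chain need only two-body
repulsion, but they work at large voltage and low power, and the chain is
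treated at weak coupling. It remains open whether short-range forces can
combine optimal power with diverging $\Q$.

\appendix
\section{Supplemental Material}

\subsection{A. Scattering bound}

Following Ref.~\cite{SFA}, we use the variables $y=(x_R-x_L)/2$ and
$z=(x_R+x_L)/2$, with $x_\alpha=(\epsilon-\mu_\alpha)/T_\alpha$, and a
tangent-line argument. The new step is an estimate that keeps the dependence
on $y/z$. As $\epsilon$ varies, $z=z_0+\kappa y$, with
$z_0=\Delta\mu/(T_L-T_R)>0$ and $\kappa=(T_L+T_R)/(T_L-T_R)>1$. Put
\be
\phi=f_L-f_R=\frac{\sinh y}{\cosh y+\cosh z},\qquad F=\coth y-\phi ,
\ee
so that $\phi F=\sum_\alpha f_\alpha(1-f_\alpha)\ge0$. For a total
transmission $\mathcal T\ge0$,
\be
J=\!\int\! d\epsilon\,\mathcal T\phi,\quad
\sigma=2\!\int\! d\epsilon\,\mathcal T\phi y,\quad
S\ge\!\int\! d\epsilon\,\mathcal T\phi F,
\ee
where we dropped the nonnegative partition noise. We claim that for $y>0$,
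and hence $z>y$,
\be
F\ge W(y)\equiv\frac1y-\frac{y}{10z^2}.
\label{eq:point}
\ee

If $y^2>5$, then $x_L=z-y>0$ gives $\phi<1/2$, so $F>1/2>1/y$. If $y^2\le5$,
Lambert's continued fraction gives
\be
y\coth y-1\ge\frac{5y^2}{15+y^2}\ge\frac{y^2}{4}.
\ee
Since $\cosh\sqrt q$ is convex in $q$, we have
$\cosh z\ge\cosh y+(z^2-y^2)\sinh y/(2y)$. Thus
$y/\phi\ge2y\coth y+(z^2-y^2)/2\ge2+z^2/2$, and
\be
yF\ge1-y^2\Big(\frac{2}{4+z^2}-\frac{5}{15+z^2}\Big).
\ee
The bracket is at most $1/(10z^2)$. Indeed, this is equivalent to
$31z^4-81z^2+60\ge0$, a quadratic in $z^2$ with negative discriminant. This
proves Eq.~(\ref{eq:point}).

With $\lambda=\kappa y/z\in(0,1)$ and $z>\kappa y>y$,
\be
W'=-\frac1{y^2}-\frac{1-2\lambda}{10z^2}<0,\quad
W''=\frac2{y^3}-\frac{\kappa(3\lambda-2)}{5z^3}>0.
\ee
Let $\ell(y)$ be the tangent to $W$ at $\bar y=\sigma/(2J)>0$. For $y>0$,
convexity gives $\phi F\ge\phi\ell$. The same holds for $y\le0$, where
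$\phi\le0<\ell$. Integrating, $S\ge J\ell(\bar y)=JW(\bar y)$. Finally,
$\bar z=z_0+\kappa\bar y$ obeys $2J\bar z=J_h/T_L+(J_h-P)/T_R$ with
$J_h=P/\eta$, whence $\bar y/\bar z=\theta$. Therefore
$\Q\le1/[2\bar yW(\bar y)]$, which is Eq.~(\ref{eq:scatt}).

A narrow window of unit transmission at $y=\theta z$ is compatible with any
$z>0$ by a choice of $\Delta\mu>0$, since $\eta>0$ means $\kappa\theta<1$.
It gives
\be
\Q=\frac1{2yF}=\frac12+\frac{\theta^2z^2}{2}
\Big(\frac1{1+\cosh z}-\frac13\Big)+\mathcal O(\theta^4).
\ee
At $z=1$ the coefficient of $\theta^2$ is $0.0299\ldots$

\subsection{B. Blockaded channel}

We have $\av Y=\tanh(A/2)$, and the mean heat drawn from the left reservoir
in a cycle is $q_h=B\av Y+p_LT_L-p_RT_R\simeq B$. Hence
\be
\av\Sigma=\frac{\eta_Cq_h-\Delta\mu\av Y}{T_R}=A+\mathcal O(1),
\ee
and $\eta_C-\eta=T_R\av\Sigma/q_h\simeq T_RA/B$, independently of $L$.

As $L\to\infty$, $t/\av t\to r/\av r$ in mean square, where
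$r=(1+\zeta)^{-1/2}$ and $\zeta=(\epsilon-B)/B\ge0$. Thus
\be
Y-Jt\to(Y-\av Y)-\av Y\,(r/\av r-1).
\ee
The root mean square of the first term is
$1/\cosh(A/2)=\mathcal O(B^{-3/2})$. For the second, we use
$|r-1+\zeta/2|\le3\zeta^2/8$, $\av{\zeta^4}=\mathcal O(B^{-4})$, and
${\rm Var}\,\zeta\simeq(T_L/B)^2$, which give a root mean square
$\simeq T_L/(2B)$. By the triangle inequality,
$\av{(Y-Jt)^2}\simeq T_L^2/(4B^2)$. Equations~(\ref{eq:Q}) and
(\ref{eq:renewal}) then give Eq.~(\ref{eq:blockade}).

\subsection{C. Cycle bound}

A cycle consists of an exponential waiting time followed by an independent
busy period. The latter is determined by the sides $\alpha_i$, energies
$\epsilon_i$, and relative arrival times of the particles injected during
it. Its probability density is proportional to
$e^{-(\gamma_L+\gamma_R)t_b}\prod_i\rho_{\alpha_i}(\epsilon_i)$, where $t_b$
is its duration.

Time reversal maps it to a busy period of the same duration, in which
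incoming and outgoing particles are exchanged and $Y$ and $\Sigma$ change
sign. The map from incoming to outgoing data preserves
$\prod_idt_i\,d\epsilon_i$ and commutes with time translations, so it also
preserves the measure on energies and relative times. The ratio of the two
densities is $e^\Sigma$. Therefore, for any function $\psi$,
\be
\av{\psi(Y,\Sigma,t)\,e^{-\Sigma}}=\av{\psi(-Y,-\Sigma,t)}.
\label{eq:FT}
\ee
Put $Z=Y-Jt$, so that $\av Z=0$. Equation~(\ref{eq:FT}) gives
$\av{Z(1-e^{-\Sigma})}=2\av Y$ and $\av{(1-e^{-\Sigma})^2}=\av{e^\Sigma}-1$.
By the Cauchy-Schwarz inequality, $4\av Y^2\le\av{Z^2}(\av{e^\Sigma}-1)$,
which is Eq.~(\ref{eq:cycle}).

Equation~(\ref{eq:FT}) also gives $\av{e^\Sigma}-1=4\av{\sinh^2(\Sigma/2)}$
and $\av\Sigma=\av{\Sigma\tanh(\Sigma/2)}$. Since
$\sinh^2(x/2)/[x\tanh(x/2)]=\sinh x/(2x)$ increases with $|x|$, the condition
$|\Sigma|\le A$ implies $\Q\le\sinh A/(2A)$.

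\subsection{D. Upper bound on the power}

The phase-space measure of a stream is $dx\,dp=dt\,d\epsilon$ per particle,
with particles counted as indistinguishable. Over a time $t$, a thermal
stream of rate $\gamma$ has density $e^{-\gamma t}\prod_i\rho(\epsilon_i)$.
Its entropy is $t\gamma(2-\mu/T)=t\,s(\gamma,\gamma T)$.

The dynamics maps the initial state of the engine and the incoming streams
to its final state and the outgoing streams. This map is injective and
volume preserving, so it preserves the joint entropy
$\mathcal S_0+t\sum_\alpha s(\gamma_\alpha,\gamma_\alpha T_\alpha)$, where
$\mathcal S_0$ is the initial entropy of the engine.

We bound the final entropy by Gibbs' inequality, $-\av{\ln p}\le-\av{\ln q}$.
For $q$ we take a product of three densities: a grand canonical state of the
engine, with parameters $\beta,\mu$ and partition function $\Xi<\infty$, and
two thermal streams having the actual mean outgoing fluxes
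$j_\alpha,w_\alpha$. Since $\ln q$ is linear in particle numbers and
energies,
\begin{align}
\mathcal S_0+t\sum_\alpha s(\gamma_\alpha,\gamma_\alpha T_\alpha)
\le{}&\ln\Xi+\beta\av{H-\mu N}_t\nonumber\\
&+t\sum_\alpha s(j_\alpha,w_\alpha).
\end{align}
Dividing by $t$ and letting $t\to\infty$ gives Eq.~(\ref{eq:G}), with $s$
extended by upper semicontinuity to vanishing fluxes.

At $(j,w)=(\gamma,\gamma T)$ the gradient of $s$ is $(-\mu/T,1/T)$, and the
second-order term of its Taylor series is
$-[\delta j^2+(\delta w/T-\delta j)^2]/(2\gamma)$. Hence $s$ is strictly
concave. Along a ray of fixed efficiency,
$G=\sigma-[\mathcal R+\mathcal O(\eta_C-\eta)]J^2/2+\mathcal O(J^3)$, which
gives Eq.~(\ref{eq:Pstar}).

\subsection{E. Engines that approach the bound}

Fix target currents with $J>0$ and $G(J,J_E)>0$. Fast particles arrive at
rates $\gamma'_\alpha=\gamma_\alpha e^{-b/T_\alpha}$, and their excess
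energy $\xi=\epsilon-b$ is exponential with mean $T_\alpha$. Let $G_b$ be
$G$ with $\gamma_\alpha$ replaced by $\gamma'_\alpha$ and $J_E$ by $J_E-bJ$.
By continuity we can fix $b>0$ such that $G_b>0$, with all arguments of $s$
positive.

A particle in a well is described by its energy and by a phase
$u\in(0,\tau)$, which increases at unit rate from entrance to exit. These
coordinates are canonical, and momentum reversal $\Theta$ acts as
$u\to\tau-u$. Consider the sector with $n_\alpha$ fast particles in well
$\alpha$, and put $n=n_L+n_R$. Listing the particles first by well and then
by increasing $u$ identifies the sector with a convex subset of
$\mathbb R^{2n}$. Let $E_\alpha$ be the total excess energy in well
$\alpha$. The volume per unit $E_L$ and $E_R$ is
$\omega(n_L,E_L)\,\omega(n_R,E_R)$, where
\be
\omega(k,E)=\frac{\tau^kE^{k-1}}{k!\,(k-1)!}
=e^{\tau s(k/\tau,\,E/\tau)+\mathcal O(\ln\tau)}.
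\label{eq:omega}
\ee
The second form is Stirling's formula, uniform for $(k/\tau,E/\tau)$ in
compact subsets of the open positive quadrant.

\emph{Source and target sets.}
Let $\mathcal A$ be the set of configurations with
\be
|n_\alpha-\gamma'_\alpha\tau|\le\tau^{2/3},\qquad
|E_\alpha-\gamma'_\alpha T_\alpha\tau|\le\tau^{2/3}
\ee
for both $\alpha$. When the wells are freshly filled by the reservoirs,
$n_\alpha$ is Poisson and $E_\alpha$ is compound Poisson. By the Chernoff
bound, the complement of $\mathcal A$ then has probability
$\mathcal O(e^{-c\tau^{1/3}})$ for some $c>0$.

Put $M=\lfloor J\tau\rfloor$ and $D=(J_E-bJ)\tau$. Define $\mathcal B$ by
shifting the windows for $(n_L,n_R,E_L,E_R)$ by $(-M,M,-D,D)$. For large
$\tau$ we have $M>2\tau^{2/3}$, so $\mathcal A$ and $\mathcal B$ are
disjoint. Pair the sector $(n_L,n_R)$ of $\mathcal A$ with the sector
$(n_L-M,n_R+M)$ of $\mathcal B$. By Eq.~(\ref{eq:omega}), uniformly on
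$\mathcal A$,
\be
\frac{\omega(n_L\!-\!M,E_L\!-\!D)\,\omega(n_R\!+\!M,E_R\!+\!D)}
{\omega(n_L,E_L)\,\omega(n_R,E_R)}=e^{\tau G_b+o(\tau)}.
\ee
This exceeds one for large $\tau$. Integrating at fixed $E=E_L+E_R$, the
volumes per unit total energy of each pair of sectors obey
$\Omega_{\mathcal B}(E)\ge\Omega_{\mathcal A}(E)$ for all $E$.

\emph{Collision rule.}
In each of two paired sectors keep the half with $\sum_i(u_i-\tau/2)<0$.
These are bounded convex polytopes in $\mathbb R^{2n}$. Their volumes per
unit energy are $\Omega_{\mathcal A}/2$ and $\Omega_{\mathcal B}/2$, because
$\Theta$ exchanges the two halves of a sector.

Divide $\mathbb R^{2n}$ into cubes of side $d$. Let $a_l$ and $b_l$ count
the cubes inside the two polytopes whose lowest corner has $\sum_i\xi_i=ld$.
As $d\to0$, the Riemann sums $d^{2n-1}a_{\lfloor E/d\rfloor}$ and
$d^{2n-1}b_{\lfloor E/d\rfloor}$ converge to $\Omega_{\mathcal A}(E)/2$ and
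$\Omega_{\mathcal B}(E)/2$ for almost every $E$. By Fatou's lemma,
\be
\liminf_{d\to0}\ d^{2n}\sum_l\min(a_l,b_l)\ge
\frac12\int dE\,\Omega_{\mathcal A}(E).
\label{eq:fatou}
\ee
For each $l$, match $\min(a_l,b_l)$ cubes of one polytope with as many of
the other. Let $\Phi$ exchange matched cubes by translation, extend it to
their images under $\Theta$ by $\Phi\Theta=\Theta\Phi$, and let it be the
identity elsewhere.

The map $\Phi$ is piecewise a translation in canonical coordinates, so it
preserves volume. It conserves $n$ and $\sum_i\xi_i$, and hence the energy.
Since $\Phi^2=1$, we have $\Theta\Phi\Theta=\Phi^{-1}$. The trigger
condition, $u=\tau/2$ for the slow particle, is also invariant under
$\Theta$. With $\Phi$ as the collision rule, the dynamics is thus invertible
and time-reversal invariant. We start it from empty wells. The partition
function is finite and no particle stays longer than $2\tau$, so this is a
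dynamical engine.

There are finitely many pairs of sectors, and the Poisson density is bounded
on each. By Eq.~(\ref{eq:fatou}) we can choose $d=d(\tau)$ so that the
matched part $\mathcal A'$ of $\mathcal A$ has probability
$1-\mathcal O(\tau^{-3})$.

\emph{Statistics.}
The collision times $t_k$ depend only on the slow particles. The intervals
between them are independent, each equal to $\tau$ plus an exponential time
of rate $\gamma_c$. All particles present just after $t_{k-1}$ leave before
$t_{k-1}+\tau\le t_k$. The fast particles present just before $t_k$ are
therefore exactly those injected during $(t_k-\tau,t_k)$, and these windows
are disjoint. Successive collisions thus act on independent, identically
distributed Poisson configurations, which are also independent of the $t_k$.

On $\mathcal A'$ a collision transfers the charge $Y=M$ and the energy
$J_E\tau+\mathcal O(\tau^{2/3})$. On $\Phi\mathcal A'$ the signs are
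reversed, and elsewhere nothing is transferred. Hence
$\av Y=M[1+\mathcal O(\tau^{-3})]$ and ${\rm Var}\,Y=\mathcal O(\tau^{-1})$.
The charge and energy received by a reservoir differ from the sums of these
transfers only by the content of its well. The second moments of this
content are bounded in time, so it does not affect the long-time rates.

The particle current $J_\tau=\av Y/(\tau+1/\gamma_c)$ therefore tends to
$J$, the energy current tends to $J_E$, and Eq.~(\ref{eq:renewal}) gives
\be
S=\frac{{\rm Var}\,Y+J_\tau^2/\gamma_c^2}{\tau+1/\gamma_c}
\simeq\frac{J^2}{\gamma_c^2\,\tau}.
\ee
This proves Eq.~(\ref{eq:main}).

\subsection{F. Quantum chain}

Write a basis state as a state of spinless fermions $d_j$, which specifies
the occupied dots, times the word formed by the flavors from left to right.
Hopping preserves the word and acts on the $d_j$ as a free Hamiltonian. The
creation operator of flavor $\chi$ on the first dot, projected onto the
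allowed states, is $c_\chi^\dagger=d_1^\dagger\otimes v_\chi$, where $v_\chi$
prefixes the letter $\chi$. We have $v_\chi^\dagger v_\chi=1$, and
$\sum_\chi v_\chi v_\chi^\dagger=1$ on nonempty words. For any
number-conserving operator $O$ of the spinless fermions it follows that
\begin{align}
\sum_\chi c_\chi(O\otimes1)c_\chi^\dagger&=g\,d_1Od_1^\dagger\otimes1,\\
\sum_\chi c_\chi^\dagger(O\otimes1)c_\chi&=d_1^\dagger Od_1\otimes1 .
\end{align}
The same holds at the last dot, where letters are appended. Taking $O=1$
gives the anticommutator terms of the dissipators. The adjoint Lindblad
generator therefore acts on the operators $O\otimes1$ as that of the free
chain with filling rates $g\Gamma_\alpha f_\alpha$ and emptying rates
$\Gamma_\alpha(1-f_\alpha)$. A counting field only multiplies the jump terms
by scalars, so the two chains have the same charge generating function.

\end{document}
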